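\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{notation*}{Notation}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\proj}{{\mathbb P}}
\newcommand{\irr}{{\rm irr}}

\begin{document}
\title{On the degree of irrationality of an elliptic surface without section}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be a regular complex surface of Kodaira dimension $1$.
The degree of irrationality of $X$ is bounded from below in terms of the
multiple fibres and the multisection index of its elliptic fibration.
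It follows that this invariant is unbounded among Dolgachev surfaces,
which are simply connected with $p_g=0$, and also among the twists of a
single elliptic surface. For a general Dolgachev surface of type $(p,q)$
with $q$ large compared to $p$, it is shown to be exactly $p^2$.
\end{abstract}

\section{Introduction}

Let $X$ be a complex projective surface. Its {\it degree of irrationality}
$\irr(X)$ is the least degree of a dominant rational map
$X\dashrightarrow\proj^2$. This invariant is bounded in any family of
finite type, hence on any deformation class of surfaces of general type.
For $K3$ surfaces and elliptic surfaces, on the other hand, the projective
members of one deformation class can fill infinitely many families.
Bastianelli, De Poi, Ein, Lazarsfeld and Ullery \cite{BDELU} conjectured
that $\irr$ is unbounded on $K3$ surfaces. In this paper we treat the
problem of unboundedness in Kodaira dimension $1$.

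The usual lower bounds for $\irr$ come from traces of differential forms
(\cite{BCD}, \cite{BDELU}), sometimes after reduction to positive
characteristic (\cite{CS}). The bound obtained from holomorphic $2$-forms
is limited by $p_g$. It cannot grow within a deformation class, and it is
empty for Dolgachev surfaces, which are simply connected and have $p_g=0$.
Lee and Zhang \cite{LZ} studied $\irr$ for surfaces of Kodaira dimension
$1$. For Dolgachev surfaces they point out that the classical tool for
maps of degree $3$ is already unavailable (\cite{LZ}, Remark 5.2).
Bejleri, Chen, Church and DeVleming \cite{BCCD} showed that $\irr$ can drop
on a dense subset of a smooth family of surfaces. To our knowledge,
unboundedness was known neither for simply connected surfaces with $p_g=0$
nor for any deformation class of surfaces of Kodaira dimension $1$.

Let $X$ be minimal and regular of Kodaira dimension $1$, and let $F$ be a
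fibre of its elliptic fibration. We write $m(X)$ for the maximum and
$\ell(X)$ for the least common multiple of the multiplicities of the
fibres. The {\it index} $n(X)$ is the least positive value of $F\cdot D$
for a divisor $D$. We prove the following estimate.

\begin{theorem}[Theorem \ref{lower bound}]\label{main1}
We have
\[
\irr(X)\ \geq\ \min\Bigl\{\frac{\ell(X)}{m(X)},\ \frac{\ell(X)^{1/3}}{32}\Bigr\}.
\]
If $X$ dominates no surface with $p_g=1$, the same inequality holds with
$n(X)$ in place of $\ell(X)$.
\end{theorem}

The hypothesis in the second assertion cannot be dropped (Example
\ref{base change}). It is satisfied by the twists of a very general
elliptic surface with a section, and this gives unboundedness in one
deformation class.

\begin{theorem}[Theorem \ref{twists}]\label{main2}
Let $J\to\proj^1$ be a very general elliptic surface with a section and
with $p_g(J)=g\geq2$. For $n\geq 2$ let $X_n$ be a Tate-Shafarevich twist of
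$J$ of order $n$. Then
\[
n^{1/3}/32\ \leq\ \irr(X_n)\ \leq\ n,
\]
and $\irr(X_n)=n$ if $n\leq g+1$. All $X_n$ are deformation equivalent to $J$.
\end{theorem}

For Dolgachev surfaces the degree of irrationality is governed by the
smaller of the two multiplicities.

\begin{theorem}[Theorems \ref{Dolgachev bounds} and \ref{Dolgachev exact}]\label{main3}
Every Dolgachev surface $X$ of type $(p,q)$, $2\leq p<q$, satisfies
\[
p^{2/3}/32\ \leq\ \irr(X)\ \leq\ p^2 .
\]
If the Jacobian of $X$ has twelve nodal fibres and $q\geq30000\,p^5$, then
$\irr(X)=p^2$.
\end{theorem}

The upper bound $p^2$ comes from the map of $X$ to one of its relative
Picard fibrations. Maps compatible with the fibration are easy to control,
so the main task is to exclude all other maps $\varphi:X\dashrightarrow Y$ of
small degree. We use the divisibility of the isotropic class $F$. It makes
$\varphi_*F$ a large multiple of an integral class, and so it provides $Y$
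with pencils that are small compared to $\varphi_*F$. With such a pencil we
show that the ramification curve, regarded as a curve in $X\times_YX$, has
self-intersection close to $0$. It is also almost orthogonal to the two
pull-backs of $F$. The Hodge index theorem then forces it to be small,
which is incompatible with the size of $K_X$.

The Hodge index theorem on a fibre product of coverings was used by Kulikov
\cite{Ku} in his work on Chisini's conjecture. He considers generic
coverings. We need to allow arbitrary singularities of the branch curve, and
Lemma \ref{etale} serves this purpose. Our estimate says nothing about $K3$
surfaces, and we have not tried to optimize the constants. The true order
of growth in Theorem \ref{main2} remains to be found.

\begin{question}
Is $\irr(X_n)=n$ for every $n\geq2$?
\end{question}

In Sect.\ref{sec2} we collect facts on divisors and on maps compatible with
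an elliptic fibration. In Sect.\ref{sec3} we bound from below the degree of
an indecomposable map which is not compatible with the fibration.
Theorems \ref{main1} and \ref{main2} are deduced in Sect.\ref{sec4}, and
Theorem \ref{main3} in Sect.\ref{sec5}.

\begin{notation*}
We work over $\C$. Surfaces are smooth and projective unless stated
otherwise, and rational maps between surfaces are dominant. A surface is
{\it regular} if $h^1(\mathcal O)=0$. A {\it properly elliptic surface} will
mean a minimal regular surface of Kodaira dimension $1$. For
$\Q$-divisors, $D\equiv D'$ denotes numerical equivalence, and $D\leq D'$
means that $D'-D$ is pseudo-effective. A rational map of degree $\geq2$ is
{\it indecomposable} if the extension of function fields has no proper
intermediate field.
\end{notation*}

\section{Elliptic fibrations and rational maps}\label{sec2}

\subsection{Preliminaries on divisors}

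We shall use the following three results.

\begin{proposition}\label{standard}
$(1)$ {\rm (Siu; \cite{La}, Theorem 2.2.15.)} If $D$ and $D'$ are nef
$\Q$-divisors on a surface with $D^2>2D\cdot D'$, then $D-D'$ is big.

$(2)$ {\rm (Reider \cite{Re}.)} Let $D$ be a nef divisor on a surface $Y$ with
$D^2\geq10$. A base point of $|K_Y+D|$, and likewise a pair of points not
separated by $|K_Y+D|$, lies on an effective divisor $E$ with $D\cdot E\leq2$.

$(3)$ {\rm (Arakelov; see \cite{Be}.)} If $S\to B$ is a relatively minimal
fibration in curves of genus $\geq2$, then $K_{S/B}$ is nef.
\end{proposition}

\begin{lemma}\label{push}
Let $\tau:S'\to S$ be a morphism of surfaces of degree $d>0$, and let $D$ be a
nef divisor on $S'$. Then $P=\frac1d\tau_*D$ is nef and $D^2\leq dP^2$.
\end{lemma}

\begin{proof}
Nefness follows from the projection formula. The class $D-\tau^*P$ is
orthogonal to all pull-backs from $S$. By the Hodge index theorem its
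square, which equals $D^2-dP^2$, is not positive.
\end{proof}

\subsection{Maps respecting the fibration}

Let $X\to\proj^1$ be a relatively minimal fibration in curves of genus
$\leq1$ on a regular surface, with fibre class $F$. For $x\in\proj^1$ let
$m_x(X)$ be the multiplicity of the fibre over $x$. It is the least positive
degree of a divisor on the generic fibre over the completion of
$\C(\proj^1)$ at $x$. Similarly $n(X)$ is the least positive degree of a
divisor on the generic fibre itself. We define $m(X)$ and $\ell(X)$ as in the
introduction. In genus $0$ all these numbers are $1$. In genus $1$ the
canonical bundle formula (\cite{BHPV}, V.12) gives
\begin{equation}\label{canonical}
K_X\equiv\lambda(X)F,\qquad
\lambda(X)=p_g(X)-1+\sum_x\Bigl(1-\frac1{m_x(X)}\Bigr).
\end{equation}
Moreover, if $s$ is a coordinate on $\proj^1$ and $p_g(X)>0$, then
$H^0(K_X)$ has a basis of the form $s^j\theta$, $0\leq j<p_g(X)$.
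The surface $X$ is properly elliptic exactly when $\lambda(X)>0$, and in that
case (\ref{canonical}) shows that $\lambda(X)\geq1/6$.

\begin{definition}
Let $X$ be properly elliptic. A rational map $\varphi:X\dashrightarrow Y$
{\it respects the fibration} if $\C(Y)\cap\C(s)\neq\C$.
\end{definition}

This holds whenever $p_g(Y)\geq2$, because the ratio of two holomorphic
$2$-forms on $X$ lies in $\C(s)$.

Suppose that $\varphi$ respects the fibration. The field $\C(Y)\cap\C(s)$ is
algebraically closed in $\C(Y)$ and defines a fibration $Y\to\proj^1$ of
genus $\leq1$. We take $Y$ relatively minimal. If $Y$ has Kodaira dimension
$1$, this is its unique elliptic fibration. We have $\deg\varphi=ek$, where
$k$ is the degree of the map of base curves and $e$ is the degree on a
general fibre.

\begin{lemma}\label{respect}
Let $\varphi$ respect the fibration.

$(1)$ If $x\in\proj^1$ has image $x'$, then $m_x(X)$ divides $e\,m_{x'}(Y)$, and
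$m_{x'}(Y)\leq k\,m_x(X)$.

$(2)$ $\ell(X)$ divides $e\,\ell(Y)$, and $n(X)$ divides $e\,n(Y)$.

$(3)$ If $Y$ has Kodaira dimension $\leq0$, then
$\deg\varphi\geq\ell(X)/m(X)$. If in addition $p_g(Y)=0$, then
$\deg\varphi\geq n(X)/m(X)$.
\end{lemma}

\begin{proof}
Assertions (1) and (2) follow by pulling back and pushing forward divisors on
the generic fibres, over the function fields of the bases and over their
completions.

For (3), we have $m(Y)\leq k\,m(X)$ by (1). In view of (2) it suffices to show
$\ell(Y)\leq m(Y)$, and $n(Y)\leq m(Y)$ when $p_g(Y)=0$. We may assume that
the fibres of $Y$ have genus $1$. Since $\lambda(Y)\leq0$, either $Y$ has at most
one multiple fibre, or its multiple fibres are two double fibres. Hence
$\ell(Y)=m(Y)$.

If $p_g(Y)=0$, the lattice of numerical divisor classes of $Y$ is unimodular.
The fibre class is therefore numerically $n(Y)D$ for a divisor $D$. We have
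$\chi(\mathcal O_Y(D))=1$, and $K_Y-D$ is numerically a negative multiple of
the fibre. Thus $D$ may be taken effective. By Zariski's lemma it is a
sum of fibres divided by their multiplicities, so that $1/n(Y)\geq1/m(Y)$.
\end{proof}

\section{Indecomposable maps and the divisibility of the fibre}\label{sec3}

Throughout this section $X$ is properly elliptic, and
$\varphi:X\dashrightarrow Y$ is an indecomposable map of degree $\delta$ which
does {\it not} respect the fibration. We put $\nu=\ell(X)$. When $p_g(Y)=0$
we also allow $\nu=n(X)$.

\subsection{The push-forward of the fibre}

The Galois group $G$ of the Galois closure of $\C(X)/\C(Y)$ acts primitively
on the $\delta$ conjugate embeddings of $\C(X)$. Let $s_1,\dots,s_\delta$ be the
images of $s$. Blowing up $Y$, we may assume that they define a morphism
$Y\to{\rm Sym}^\delta\proj^1=\proj^\delta$. Take a blow-up $\widetilde X\to X$
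on which $\varphi$ is a morphism, and a model $Z$ of the Galois closure on which
the $\delta$ maps to $\widetilde X$ are morphisms. Let $F_i$ be the fibre class of
$s_i:Z\to\proj^1$. We shall often give a divisor class and its pull-back the
same name.

\begin{lemma}\label{A}
There is a nef and big integral divisor $A$ on $Y$ with
$\varphi_*F\equiv\nu A$ and $K_Y\cdot A\leq0$. On $Z$ we have
$\sum_iF_i\equiv\nu A$, and $F_i\cdot F_j>0$ for $i\neq j$.
\end{lemma}

\begin{proof}
The equality $F_i\cdot F_j=0$ says that $s_i$ and $s_j$ are algebraically
dependent. This is a $G$-invariant equivalence relation. If it holds for one
pair $i\neq j$, it holds for all pairs by primitivity. The elementary
symmetric functions of the $s_i$ are then elements of $\C(Y)$ algebraic over
$\C(s)$, so they lie in $\C(Y)\cap\C(s)=\C$. This is absurd.

The pull-back of $\mathcal O_{\proj^\delta}(1)$ to $Z$ has class $\sum F_i$. Its
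pull-back to $Y$ therefore has class $\varphi_*F$, and is nef and big.
The class $F$ is numerically divisible by $\ell(X)$. If $p_g(Y)=0$, then
$\varphi_*F$ is numerically divisible by $n(X)$ by unimodularity, since
$\varphi_*F\cdot D=F\cdot\varphi^*D\in n(X)\Z$ for every $D$. This gives $A$.

Finally, let $R\equiv K_{\widetilde X}-\varphi^*K_Y$ be the ramification
divisor. As $K_{\widetilde X}\cdot F=0$, we have
$\nu K_Y\cdot A=-R\cdot F\leq0$.
\end{proof}

Set
\[
a=A^2\ \ (\text{on }Y),\qquad b=R\cdot\varphi^*A .
\]
Lemma \ref{A} and these two numbers are unaffected by further blow-ups. We have
\begin{equation}\label{b lower}
b\ \geq\ K_{\widetilde X}\cdot\varphi^*A\ \geq\ \lambda(X)\,F\cdot\varphi^*A
\ =\ \lambda(X)\,\nu a .
\end{equation}
Our aim is to bound $b/a$ from above in terms of $\delta$.

For a surface $V$ with a generically finite morphism to $Y$, we normalize the
intersection form by
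\[
\langle D,D'\rangle=\frac{D\cdot D'}{\deg(V/Y)} .
\]
It is preserved by pull-back. The class $h=A/\sqrt a$ has
$\langle h,h\rangle=1$. By the Hodge index theorem,
$(\ ,\ )=-\langle\ ,\ \rangle$ is a Euclidean inner product on $h^\perp$.
Since $F_i$ is isotropic, we can write
\begin{equation}\label{vi}
F_i=c\,(h+v_i),\qquad c=\nu\sqrt a/\delta,
\end{equation}
with unit vectors $v_i\in h^\perp$. By Lemma \ref{A} they are distinct and
$\sum v_i=0$. The number $F_i\cdot F_j$ is the degree of the map $(s_i,s_j)$,
so the distances $|v_i-v_j|$ are $G$-invariant.

\begin{lemma}\label{distance}
We have $\sum_{i\neq j}|v_i-v_j|^{-2}\leq3\delta^3$, the sum being over ordered pairs.
\end{lemma}

\begin{proof}
Let $0=\theta_1<\theta_2\leq\dots\leq\theta_\delta$ be the distances from
$v_i$ to the $\delta$ vectors. They do not depend on $i$. For $k\geq2$, join
two of the vectors by an edge when their distance is at most $\theta_k$. The
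resulting graph is $G$-invariant, hence connected by primitivity.

Each vertex has at least $k$ neighbours, counting itself. Along a shortest
path of length $l$, every third vertex gives $\lfloor l/3\rfloor+1$ disjoint
neighbourhoods. Hence $l<3\delta/k$. Since $\sum v_i=0$, some two of the
vectors are at distance greater than $\sqrt2$. Thus
$\theta_k>\sqrt2\,k/(3\delta)$, and
\[
\sum_{k\geq2}\theta_k^{-2}<\frac{9\delta^2}2\Bigl(\frac{\pi^2}6-1\Bigr)<3\delta^2 .
\qedhere
\]
\end{proof}

The integrality of $A$ enters only in the next lemma.

\begin{lemma}\label{pencils}
After blowing up $Y$, $\widetilde X$ and $Z$, there are algebraically
independent morphisms $u,y:Y\to\proj^1$ with the following properties.

$(1)$ Their fibre classes $L=L_u,L_y$ satisfy $L\cdot A\leq4a$ and $L\leq8A$.

$(2)$ Every component of $R$ on which $u$ is constant has degree $0$ against
$\varphi^*A$.

$(3)$ The generic fibre of $u$ on $Z$ is geometrically irreducible.
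\end{lemma}

\begin{proof}
Only finitely many curves on $Y$ have degree $0$ against $A$. By Reider's
theorem, $|K_Y+4A|$ defines an injective morphism outside these curves. Blow up
$Y$ so that the moving part of this system is free. Choose two general pencils
in it and blow up their base points.

Then (3) follows from Bertini's theorem. The function $u$ is non-constant on
each of the finitely many branch curves of positive degree against $A$,
which gives (2). By Lemma \ref{A} we have
$L\cdot A\leq(K_Y+4A)\cdot A\leq4a$. Siu's inequality shows that $tA-L$ is big
for all rational $t>8$.
\end{proof}

\subsection{The ramification sections}

Let $B\to\proj^1$ be a finite covering of the $u$-line by a smooth connected
curve, and let $d$ be its degree. Denote by $C\to D$ the covering of curves over
$\C(B)$ obtained from the generic fibres of $u$ on $\widetilde X$ and $Y$.
The genus of $C$ is at least $2$, because
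$K_{\widetilde X}\cdot\varphi^*L_u\geq\lambda(X)\nu\,(A\cdot L_u)>0$.

Let $\Sigma$ be the set of zeros and poles of the differential $dy$ on $C$. We
choose $B$ so that all points of $\Sigma$ are rational over $\C(B)$. For
$r\in\Sigma$ let $e_r\geq1$ be the ramification index of $C\to D$ at $r$. Note
that $\Sigma$ contains every ramification point of $C\to D$.

We regard the points of $\Sigma$ as sections of the relatively minimal model of
$C$ over $B$. We successively blow up the points through which two or more of
them pass, until they are disjoint. Let $S\to B$ be the resulting surface, and put
\[
\omega=K_{S/B},\qquad M=\sum_{r\in\Sigma}r,\qquad N=2\omega+M .
\]

\begin{lemma}\label{nef}
The class $\omega$ is pseudo-effective, $N$ is nef, and $N\cdot r=-r^2$ for
$r\in\Sigma$.
\end{lemma}

\begin{proof}
By Arakelov's theorem, $\omega$ is the sum of a nef class and an effective
vertical divisor. In particular it has non-negative degree on horizontal curves.
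Adjunction gives $\omega\cdot r=-r^2$, so $N\cdot r=-r^2=\omega\cdot r\geq0$.
On any other curve $M$ has non-negative degree. The only vertical curves on
which $\omega$ is negative are the $(-1)$-curves, and by construction each of
them meets at least two of the sections.
\end{proof}

Take a birational morphism $\alpha:S'\to S$ such that the natural map
$\tau:S'\to\widetilde X$, of degree $d$, is a morphism. By Lemma \ref{push}, the
class $P=\frac1d\tau_*\alpha^*N$ on $\widetilde X$ is nef, and $N^2\leq dP^2$.

\begin{lemma}\label{P}
We have $P\leq3K_{\widetilde X}+6L_u+3L_y$.
\end{lemma}

\begin{proof}
Factor $\tau$ as $S'\stackrel\gamma\to X'\stackrel{\tau'}\to\widetilde X$, where
$X'$ is the normalization of $\widetilde X\times_{\proj^1}B$. Let $M'$ be the
strict transform of $M$ on $S'$, and $M_0$ its reduced image on $\widetilde X$.

Since $M$ is smooth, $2K_{S'/B}+M'-\alpha^*N$ is effective. The ramification
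divisor of $\tau'$ is contained in the pull-back of that of $B\to\proj^1$, so
$\tau'^*K_{\widetilde X/\proj^1}-K_{X'/B}$ is effective. We also have
$\gamma_*M'=\tau'^*M_0$. Pushing forward by $\gamma$ and then by $\tau'$, we obtain
\[
P\ \leq\ 2K_{\widetilde X/\proj^1}+M_0\ \equiv\ 2K_{\widetilde X}+4L_u+M_0 .
\]
Each component of $M_0$ lies in the polar divisor of $y$ or in the ramification
divisor of $(u,y):\widetilde X\to\proj^1\times\proj^1$. Hence
$M_0\leq L_y+(K_{\widetilde X}+2L_u+2L_y)$.
\end{proof}

\begin{proposition}\label{estimates}
We have
\begin{align}
\alpha^*M\cdot\tau^*F&\ \leq\ 36\,d\,\nu a,\label{MF}\\
\sum_{r\in\Sigma}(e_r-1)(-r^2)&\ \leq\ d\,(264\,b+3168\,\delta a).\label{psi}
\end{align}
\end{proposition}

\begin{proof}
Lemmas \ref{pencils} and \ref{P}, together with (\ref{b lower}), give
\[
P\cdot F\leq36\,\nu a,\qquad P\cdot\varphi^*A\leq3b+36\,\delta a .
\]
As $M\leq N$, the first of these implies (\ref{MF}).

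The same lemmas give $P-72\varphi^*A\leq3K_{\widetilde X}$. Since $X$ is not of
general type, the left hand side is not big. Siu's inequality therefore yields
\[
P^2\leq144\,P\cdot\varphi^*A .
\]
Let $\Pi=\alpha_*\tau^*L_y$ be the polar divisor of $y$ on $S$. The differential
$dy$ defines a section of $\mathcal O_S(\omega+2\Pi)$. Its divisor on the
generic fibre is the ramification divisor of $y:C\to\proj^1$, which contains that
of $C\to D$. Thus $\sum(e_r-1)r\leq\omega+2\Pi$. We intersect with $N$ and use
$2N\cdot\omega\leq N^2$ to get
\[
\sum(e_r-1)(-r^2)\ \leq\ \tfrac12N^2+2N\cdot\Pi
\ \leq\ d\bigl(\tfrac12P^2+2P\cdot L_y\bigr)\ \leq\ 88\,d\,P\cdot\varphi^*A .
\]
This proves (\ref{psi}).
\end{proof}

\subsection{The fibre product}

By Lemma \ref{pencils} (3), the irreducible components of $C\times_DC$ other
than the diagonal correspond to the $G$-orbits $O$ of ordered pairs $(i,j)$ with
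$i\neq j$. Let $C_O$ be the normalization of such a component. Let $W_O$ be the
normalization of $S$ in the function field of $C_O$, with respect to the first
projection. It is a normal surface, possibly singular. The two projections
\[
\pi_1:W_O\to S,\qquad \pi_2:W_O\dashrightarrow S
\]
have degree $|O|/\delta$, and $W_O$ has degree $d|O|$ over $Y$.

At a point $(r,r)$ with $r\in\Sigma$, the curve $C\times_DC$ has $e_r-1$
branches besides the diagonal. They are rational over $\C(B)$, because the roots
of unity are. Each of them gives a section $w$ of one of the surfaces
$W_O\to B$. We call these the {\it diagonal sections over} $r$. The following
lemma allows us to ignore the singularities of the branch curve.

\begin{lemma}\label{etale}
Let $w\subset W_O$ be a diagonal section over $r$. Then $\pi_1$ and $\pi_2$ are
\'etale morphisms in a neighbourhood of $w$. In particular $W_O$ is smooth along
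$w$, we have $w^2=r^2$, and distinct diagonal sections are disjoint.
\end{lemma}

\begin{proof}
Fix a closed point $x\in r$. Let $t$ be a local parameter of $B$ at its image, and
$z$ a local equation of $r$ at $x$. Then $\widehat{\mathcal O}_{S,x}=\C[[t,z]]$.
No other section in $\Sigma$ passes through $x$, so near $x$ the divisor of
$\partial y/\partial z$ is supported on $tz=0$. Thus
\[
\partial y/\partial z=t^kz^{\mu-1}\sum_{j\geq0}\varepsilon_j(t)z^j,
\]
with $k,\mu\in\Z$, $\varepsilon_j\in\C[[t]]$ and $\varepsilon_0(0)\neq0$. A
derivative has no term in $z^{-1}$, so $\mu\neq0$. Integration in
$\C((t))((z))$ gives
\[
y=y_0(t)+t^kz^\mu\sum_{j\geq0,\ j\neq-\mu}\frac{\varepsilon_j(t)}{\mu+j}z^j .
\]
The last sum is a unit of $\C[[t,z]]$ and hence has a $\mu$-th root there.
Therefore $y=y_0(t)+t^kz_1^\mu$, where $z_1$ is $z$ times a unit, and
$\C[[t,z]]=\C[[t,z_1]]$.

Consider the completion of the function field of $D_{\C((t))}$ at the image of
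$r$. It has index $e_r$ in $\C((t))((z_1))$ and contains
$\C((t))((z_1^{|\mu|}))$. So it equals $\C((t))((z_1^{e_r}))$. Consequently, for
$\zeta^{e_r}=1$, the automorphism $\sigma_\zeta:z_1\mapsto\zeta z_1$ of
$\C[[t,z_1]]$ fixes the function field of $D$.

The $\sigma_\zeta$ with $\zeta\neq1$ describe the non-diagonal branches at
$(r,r)$. For the one belonging to $w$, the pair $({\rm id},\sigma_\zeta)$ embeds
$\C(W_O)$ into the fraction field of $\C[[t,z]]$, in such a way that
${\rm ord}_z$ restricts to ${\rm ord}_w$. Since $\C[[t,z]]$ is integrally closed,
this embedding defines a morphism ${\rm Spec}\,\C[[t,z]]\to W_O$. It is centred
at the point $x'\in w$ above $x$, and the composition
\[
\widehat{\mathcal O}_{S,x}\stackrel{\pi_1^*}\longrightarrow
\widehat{\mathcal O}_{W_O,x'}\longrightarrow\C[[t,z]]
\]
is the identity. The middle ring is a domain of dimension $2$, since $W_O$ is
normal. The second arrow, being surjective, is thus an isomorphism, and so is the
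first.

Finally, $\pi_2^*$ is given by $\sigma_\zeta$. It sends $\mathcal O_{S,x}$ into
$\C(W_O)\cap\widehat{\mathcal O}_{W_O,x'}=\mathcal O_{W_O,x'}$ and induces an
isomorphism of the completions. The remaining assertions follow because the
sections in $\Sigma$ are disjoint.
\end{proof}

We can now prove the main inequality.

\begin{theorem}\label{key}
Let $X$ be properly elliptic, and let $\varphi:X\dashrightarrow Y$ be an
indecomposable map of degree $\delta$ which does not respect the fibration. Then
\[
\lambda(X)\,\ell(X)\leq5000\,\delta^3 .
\]
If $p_g(Y)=0$, then also $\lambda(X)\,n(X)\leq5000\,\delta^3$.
\end{theorem}

\begin{proof}
For each orbit $O$ take a resolution $V_O\to W_O$ on which both projections to
$S'$ are morphisms. By Lemma \ref{etale}, the sum of the diagonal sections in
$W_O$ is a Cartier divisor. Let $\rho_O$ be its {\it total} transform on $V_O$.
Let $F'$ and $F''$ be the pull-backs of $\tau^*F$ by the two projections. As in
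(\ref{vi}) we write
\[
F'=c(h+v'),\qquad F''=c(h+v''),\qquad \rho_O=\xi_Oh+x_O,
\]
with $v',v'',x_O\in h^\perp$, $|v'|=|v''|=1$ and $\xi_O\geq0$. For $(i,j)\in O$ we
have $\langle F',F''\rangle=\langle F_i,F_j\rangle$. Hence
$\theta_O:=|v'-v''|$ equals $|v_i-v_j|$, and Lemma \ref{distance} reads
\begin{equation}\label{theta}
\sum_O|O|\,\theta_O^{-2}\leq3\delta^3 .
\end{equation}

Put $\psi_O=-\langle\rho_O,\rho_O\rangle$. By Lemmas \ref{nef} and \ref{etale} we
have $\psi_O\geq0$. There are $e_r-1$ diagonal sections over $r$ in all, so
(\ref{psi}) gives
\begin{equation}\label{psi sum}
\sum_O|O|\,\psi_O\leq264\,b+3168\,\delta a .
\end{equation}

The divisor $\rho_O$ contains the strict transforms of the diagonal sections, and
$A$ is nef. The divisor $\sum(e_r-1)r$, with the $r$ taken as sections of $S'$,
pushes forward under $\tau$ to $d$ times the $u$-horizontal part of $R$. By Lemma
\ref{pencils} (2) it follows that $\sum_O\rho_O\cdot A\geq db$, that is,
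\begin{equation}\label{xi}
\sum_O|O|\,\xi_O\geq b/\sqrt a .
\end{equation}

By Lemma \ref{etale}, $\rho_O$ is contained in the pull-back of $M$ by either
projection. So (\ref{MF}) bounds both $\langle\rho_O,F'\rangle$ and
$\langle\rho_O,F''\rangle$ by $36\,\nu a/\delta=36\,c\sqrt a$. Therefore
\[
\eta_O:=\frac{\langle\rho_O,F'+F''\rangle}{2c}
=\xi_O-\Bigl(x_O,\frac{v'+v''}2\Bigr)
\]
satisfies $0\leq\eta_O\leq36\sqrt a$.

Now $|x_O|^2=\xi_O^2+\psi_O$ and $|(v'+v'')/2|^2=1-\theta_O^2/4$. The
Cauchy-Schwarz inequality in $h^\perp$ gives
\[
(\xi_O-\eta_O)^2\leq\Bigl(1-\frac{\theta_O^2}4\Bigr)(\xi_O^2+\psi_O).
\]
Hence $\theta_O^2\xi_O^2/4\leq2\xi_O\eta_O+\psi_O$, and so
\[
\xi_O\leq\frac{288\sqrt a}{\theta_O^2}+\frac{2\sqrt{\psi_O}}{\theta_O}.
\]
We multiply by $|O|$, sum over $O$, and apply the Cauchy-Schwarz inequality to the
last term. By (\ref{theta}), (\ref{psi sum}) and (\ref{xi}) we obtain
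\[
\frac ba\ \leq\ 864\,\delta^3+2\sqrt{3\delta^3\Bigl(264\,\frac ba+3168\,\delta\Bigr)} .
\]
Write $b/a=T\delta^3$. Since $\delta\geq2$, this implies
$T\leq864+2\sqrt{792\,T+2376}$, which fails for $T\geq5000$. The theorem now
follows from (\ref{b lower}).
\end{proof}

\section{The degree of irrationality}\label{sec4}

\subsection{Lower bounds}

Theorem \ref{key} restricts the shape of any map of small degree to a surface of
lower Kodaira dimension.

\begin{proposition}\label{factor}
Let $X$ be properly elliptic, and let $\varphi$ be a map of degree $\delta$ from $X$
to a surface of Kodaira dimension $\leq0$. Assume one of the following.

$(1)$ $\ell(X)>30000\,\delta^3$.

$(2)$ $n(X)>30000\,\delta^3$, and $X$ dominates no surface with $p_g=1$.

\noindent
Then $\varphi$ factors through a map $X\dashrightarrow Y$ which respects the
fibration, where $Y$ has Kodaira dimension $\leq0$.
\end{proposition}

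\begin{proof}
Write $\varphi$ as a composition
$X=X_0\dashrightarrow X_1\dashrightarrow\cdots$ of indecomposable maps between
minimal surfaces. All $X_i$ are regular. Let $j\geq0$ be the largest integer such
that $X_0,\dots,X_j$ are properly elliptic and the first $j$ maps respect the
fibrations. Then $X\dashrightarrow X_j$ respects the fibration. Let $\delta_j$ be
its degree, and let $\delta'$ be the degree of $X_j\dashrightarrow X_{j+1}$.

If the latter map respects the fibration, then $X_{j+1}$ has Kodaira dimension
$\leq0$ and we take $Y=X_{j+1}$. Suppose that it does not. Then
$p_g(X_{j+1})\leq1$, so that $p_g(X_{j+1})=0$ in case (2). Let $\nu$ stand for
$\ell$ in case (1) and for $n$ in case (2). Lemma \ref{respect} (2), Theorem
\ref{key} and the inequality $\lambda(X_j)\geq1/6$ give
\[
\nu(X)\leq\delta_j\,\nu(X_j)\leq30000\,\delta_j\,\delta'^3\leq30000\,\delta^3 .
\]
This contradicts the assumption.
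\end{proof}

Since $30000<32^3$, Proposition \ref{factor} and Lemma \ref{respect} (3) yield
the following.

\begin{theorem}\label{lower bound}
Let $X$ be properly elliptic. Every rational map from $X$ to a surface of Kodaira
dimension $\leq0$, in particular to $\proj^2$, has degree at least
\[
\min\{\ell(X)/m(X),\ \ell(X)^{1/3}/32\}.
\]
If $X$ dominates no surface with $p_g=1$, the degree is at least
\[
\min\{n(X)/m(X),\ n(X)^{1/3}/32\}.
\]
\end{theorem}

\begin{example}\label{base change}
For $n\geq3$ let $X_0$ be a $K3$ surface with N\'eron-Severi lattice
$(\begin{smallmatrix}2&n\\n&0\end{smallmatrix})$. Every isotropic class pairs
with this lattice into $n\Z$. Hence $X_0$ is a double plane and has an elliptic
fibration of index $n$. A general quadratic base change $X$ of this fibration is
properly elliptic, with $p_g(X)=3$, $m(X)=1$ and $n(X)\geq n/2$. However
$\irr(X)\leq4$. So a large index alone does not force $\irr$ to be large.
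\end{example}

\subsection{Twists of a fibration with a section}

When the index is small compared to $p_g$, the trace method of \cite{BCD} and
\cite{BDELU} determines $\irr$ exactly. We include the short argument.

\begin{proposition}\label{trace}
If $X$ is properly elliptic and $n(X)\geq2$, then
\[
\min\{n(X),\,p_g(X)+1\}\leq\irr(X)\leq n(X).
\]
\end{proposition}

\begin{proof}
A divisor of degree $n(X)$ on the generic fibre moves in a pencil, which gives the
upper bound.

Let $X\dashrightarrow\proj^2$ have degree $\delta\leq p_g(X)$. Let $Y$ be the
surface with function field $\C(\proj^2)(s)$, and let $e=[\C(X):\C(Y)]$. If
the fibres of $s$ on $Y$ have genus $0$, then $n(X)$ divides $e$ by Lemma
\ref{respect} (2), and so $\delta\geq n(X)$.

Otherwise the map of generic fibres is \'etale. The form $\theta$ of
Sect.\ref{sec2} is the product of $ds$ and a regular differential on the generic
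fibre, so it descends to $Y$. Thus the $s^j\theta$, $0\leq j<p_g(X)$, are
holomorphic forms on $Y$, and their traces to $\proj^2$ vanish. These powers of $s$
span $\C(Y)$ over $\C(\proj^2)$, because $\delta\leq p_g(X)$. This contradicts the
non-degeneracy of the trace form.
\end{proof}

Let $J\to\proj^1$ be a very general elliptic surface with a section and with
$p_g(J)=g\geq2$. Its fibres are irreducible. Let $T\subset H^2(J,\Q)$ be the
orthogonal complement of the section and the fibre. The monodromy group of the
family of such surfaces has finite index in the orthogonal group of the lattice in
$T$ (\cite{dJF}, Theorem 4.10). The Mumford-Tate group of a very general member
contains a finite index subgroup of the monodromy group (\cite{De}, Proposition
7.5). Hence $T$ is a simple Hodge structure, and it is the transcendental part of
$H^2(J,\Q)$.

We recall the theory of twists (\cite{FM}, Chapter I; \cite{BHPV}, V.11). The
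Tate-Shafarevich group of $J$ is isomorphic to $(\Q/\Z)^{\dim T}$. An element of
order $n$ defines a projective elliptic surface $X_n$ with Jacobian $J$, without
multiple fibres, and of index $n$. It is deformation equivalent to $J$ as a
complex surface.

\begin{theorem}\label{twists}
For $n\geq2$ we have $n^{1/3}/32\leq\irr(X_n)\leq n$. If $n\leq g+1$, then
$\irr(X_n)=n$.
\end{theorem}

\begin{proof}
A line bundle $L$ of degree $n$ on the fibres defines a map
$X_n\dashrightarrow J$ of degree $n^2$ by
$x\mapsto\mathcal O(nx)\otimes L^{-1}$ (cf.\ \cite{Ma}, Sect.4.2, for $K3$
surfaces). The two surfaces have the same $p_g$, so this map identifies the
transcendental part of $H^2(X_n,\Q)$ with $T$. A surface with $p_g=1$ dominated
by $X_n$ would give a Hodge substructure of $T$ with $h^{2,0}=1$. There is none,
since $T$ is simple and $g\geq2$. The assertions now follow from Theorem
\ref{lower bound} and Proposition \ref{trace}.
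\end{proof}

\section{The case of Dolgachev surfaces}\label{sec5}

Let $2\leq p<q$ be coprime integers. A {\it Dolgachev surface of type $(p,q)$} is
a minimal regular elliptic surface with $p_g=0$ and exactly two multiple fibres,
of multiplicities $p$ and $q$. It is projective, simply connected and properly
elliptic, and its Jacobian is a rational elliptic surface. Such surfaces exist
for every type and every rational Jacobian (\cite{FM}, Chapters I and II). We
denote by $x_p,x_q\in\proj^1$ the points under the multiple fibres.

\begin{theorem}\label{Dolgachev bounds}
A Dolgachev surface $X$ of type $(p,q)$ satisfies
\[
\frac{p^{2/3}}{32}\ \leq\ \min\Bigl\{p,\ \frac{(pq)^{1/3}}{32}\Bigr\}
\ \leq\ \irr(X)\ \leq\ p^2 .
\]
\end{theorem}

\begin{proof}
We have $\ell(X)=pq$ and $m(X)=q$, so the lower bound is Theorem
\ref{lower bound}.

Let $X_\eta$ be the generic fibre, and let $Y$ be the relatively minimal model of
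${\rm Pic}^p(X_\eta)$. The map $X\dashrightarrow Y$, $x\mapsto\mathcal O(px)$,
has degree $p^2$. In particular $Y$ is regular with $p_g=0$. At every point other
than $x_q$, the curve $X_\eta$ has a divisor of degree $p$ over the completion.
Hence $Y$ has at most one multiple fibre, and $\lambda(Y)<0$. By Castelnuovo's
criterion $Y$ is rational.
\end{proof}

Thus a set of Dolgachev surfaces has bounded degree of irrationality if and only
if the smaller multiplicities are bounded. The upper bound is attained for every
$p$.

\begin{theorem}\label{Dolgachev exact}
Let $X$ be a Dolgachev surface of type $(p,q)$ whose Jacobian has twelve nodal
fibres. If $q\geq30000\,p^5$, then $\irr(X)=p^2$.
\end{theorem}

\begin{proof}
Suppose that there is a map $X\dashrightarrow\proj^2$ of degree $\delta<p^2$.
Then $30000\,\delta^3<pq$. By Proposition \ref{factor} there is a map
$X\dashrightarrow Y$ respecting the fibration, where $Y$ has Kodaira dimension
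$\leq0$. Its degrees $e$ and $k$ on the fibre and on the base satisfy $ek<p^2$.

Let $x_p'$ and $x_q'$ be the images of $x_p$ and $x_q$. Lemma \ref{respect} (1)
gives
\[
m_{x_q'}(Y)\geq q/e>p^3>kp\geq m_{x_p'}(Y).
\]
So $x_p'\neq x_q'$, and $Y$ is a genus $1$ fibration with a fibre of multiplicity
greater than $2$. As $\lambda(Y)\leq0$, this is its only multiple fibre. Hence
$m_{x_p'}(Y)=1$.

Let $Y_\eta$ be the generic fibre of $Y$, with scalars extended to $\C(s)$. The
map $X_\eta\to Y_\eta$ is the quotient by a finite subgroup of the Jacobian $E$ of
$X_\eta$. The monodromy group of a rational elliptic surface with twelve nodal
fibres is $SL_2(\Z)$ (\cite{FM}, Chapter II). This subgroup is therefore $E[j]$
for some $j\geq1$. Thus $e=j^2$ and $Y_\eta\simeq{\rm Pic}^j(X_\eta)$.

Since $m_{x_p'}(Y)=1$, the curve $Y_\eta$ has a point over the completion of
$\C(s)$ at $x_p$. That field has trivial Brauer group, so $X_\eta$ has a divisor of
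degree $j$ over it. It follows that $p$ divides $j$, and $e\geq p^2$. This is a
contradiction.
\end{proof}

\end{document}
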